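# Interval Editing Is Fixed-Parameter Tractable, and Unit Interval Editing Has a Polynomial Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The editing problem for a graph class asks whether a graph can be brought into the class by at most $k_1$ vertex deletions, $k_2$ edge deletions and $k_3$ edge additions. Let $k=k_1+k_2+k_3$. We solve editing to interval graphs in time $2^{O(k\log k)}n^{O(1)}$. Its fixed-parameter tractability was open even without vertex deletions. We also give a kernel with $O((k_1+1)k^3)$ vertices for editing to unit interval graphs. In particular, unit interval edge deletion has a polynomial kernel, as conjectured by Cao. Both results rest on an uncrossing lemma for cuts that remove both vertices and edges from an interval graph.

## 1. Introduction

For a graph class $\mathcal G$, an instance of **$\mathcal G$-Editing** consists of an $n$-vertex graph $G$ and budgets $k_1,k_2,k_3$. The question is whether at most $k_1$ vertex deletions, $k_2$ edge deletions and $k_3$ edge additions turn $G$ into a member of $\mathcal G$. The parameter is $k=k_1+k_2+k_3$. For interval graphs, this models the correction of overlap data containing outliers, false positives and false negatives at the same time.

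### Previous results

**Algorithms.** Editing is fixed-parameter tractable (FPT) for every class defined by finitely many forbidden induced subgraphs (Cai [3]). It is also FPT for chordal graphs (Cao and Marx [7]) and for unit interval graphs (Cao [5]), in both cases with parameter dependence $2^{O(k\log k)}$.

For interval graphs, tractability was known for each operation separately:

- edge addition, by Villanger, Heggernes, Paul and Telle [16];
- vertex deletion, by Cao and Marx [6];
- edge deletion, by Cao [4], in time $k^{O(k)}(n+m)$.

Whether Interval Editing is FPT, even with $k_1=0$, is Open Problem 2.8 in the arXiv version of the survey by Crespelle, Drange, Fomin and Golovach [8].

**Kernels.** Unit interval completion has a kernel with $O(k^3)$ vertices (Bessy and Perez [2]). Unit interval vertex deletion has a polynomial kernel (Fomin, Saurabh and Villanger [9]), improved to $O(k^4)$ vertices by Ke et al. [10]. Polynomial kernels are also known for interval vertex deletion [1] and, very recently, for interval completion [15].

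Bessy and Perez [2] asked for a polynomial kernel for unit interval edge deletion, and Cao [5] conjectured that one exists. The survey [8] lists this question and its edge editing version as open.

### New results

**Theorem 1.** Interval Editing can be solved deterministically in time $2^{O(k\log k)}n^{O(1)}$.

**Theorem 2.** Unit Interval Editing has a deterministic kernel with $O((k_1+1)k^3)$ vertices. Unit interval edge deletion has a kernel with $O(k^3)$ vertices. So does unit interval edge editing with a single budget $k$ for additions and deletions together.

Theorem 1 also covers edge editing with a single budget, by trying all splits $k=k_2+k_3$. Theorem 2 matches the bounds of [2] and [10] in their special cases.

### Method

A large obstruction to being an interval graph contains a long path. A solution can destroy it by cutting the path, or by joining a particular outside vertex to the path. It can also combine the two, using deletions to thin the graph so that the joining becomes cheaper.

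We show that all these options are governed by minimum *mixed cuts*, which remove some vertices and some edges. Finding such cuts is NP-hard in general graphs [13]. In an interval graph, however, an optimal mixed cut can be concentrated at one point of the model (Lemma 3). This lets us replace what a solution does along the path by one of a few precomputed operations.

The idea of modifying a long structure at its thinnest place comes from the earlier algorithms [4, 5, 6]. Lemma 4 is a variant of the analysis of long obstructions in [6].

## 2. Preliminaries

Let $H$ be a graph with $V(H)\subseteq V(G)$. We say that $H$ *makes* the following *edits*:

- it deletes the vertices of $V(G)\setminus V(H)$;
- it deletes the edges of $G[V(H)]$ that are not in $H$;
- it adds the edges of $H$ that are not in $G$.

A *solution* is such a graph $H$ that lies in the target class and respects the three budgets. A vertex is *touched* if it is deleted or is an end of a deleted or added edge. A solution touches at most $2k$ vertices. Every untouched vertex $v$ satisfies $N_H(v)=N_G(v)\cap V(H)$. We assume $k\ge1$, since $k=0$ is a recognition problem.

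Two disjoint vertex sets are *complete* to each other if all edges between them are present, and *anticomplete* if none are. A *hole* is an induced cycle of length at least four. An *asteroidal triple* consists of three independent vertices, any two of which are joined by a path avoiding the closed neighborhood of the third.

Starting from an induced path $b_0b_1\dots b_{d+1}$, we form three kinds of graphs.

- **Hole** ($d+3$ vertices, $d\geq1$). Add a vertex $s$ adjacent to $b_0$ and $b_{d+1}$.
- **Net** ($d+4$ vertices, $d\ge2$). Add a vertex $c_1=c_2$ adjacent to $b_1,\dots,b_d$, and a vertex $s$ adjacent only to it.
- **Tent** ($d+5$ vertices, $d\ge1$). Add a triangle $sc_1c_2$, and join $c_1$ to $b_0,\dots,b_d$ and $c_2$ to $b_1,\dots,b_{d+1}$.

We use the following known results.

**(F1)** [11] A graph is an interval graph if and only if it has no hole and no asteroidal triple. The minimal non-interval graphs, called *obstructions*, are the holes, the nets, the tents, and two graphs on seven vertices.

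**(F2)** [12, 14, 17] A graph is a unit interval graph if and only if it has no induced hole, claw, six-vertex net or six-vertex tent. Equivalently, it has an *umbrella ordering*, that is, an ordering in which every closed neighborhood is consecutive. In such an ordering, $u<v<w$ and $uw\in E$ imply $uv,vw\in E$. Every umbrella ordering is the left-to-right order of a proper interval model.

**(F3)** [5, Theorem 1.2] Unit interval vertex deletion has a polynomial-time 6-approximation.

Intervals are closed, and we choose models with distinct endpoints. We write $[l(v),r(v)]$ for the interval of $v$. Two elementary observations hold in any interval model.

**(O1)** Let $uv$ be an edge and $Q$ a connected set disjoint from $N[u]$. Then all vertices of $Q\setminus N[v]$ lie on the same side of $v$. Indeed, $Q$ lies on one side of $u$, say the right, and nothing to the right of $u$ is entirely to the left of $v$.

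**(O2)** The ends of an induced five-vertex path lie on opposite sides of its middle vertex. Otherwise the second and fourth vertices would contain the same endpoint of the middle vertex.

## 3. Straightening mixed cuts

Let $\mathcal J$ be a finite family of intervals with distinct finite endpoints. Members may be left rays $(-\infty,r]$ or right rays $[l,\infty)$, but not the whole line.

A *cut* is a partition $(L,S,R)$ of $\mathcal J$, with empty parts allowed, such that $L$ contains no right ray and $R$ contains no left ray. Its *weight* is the number of intersecting pairs in $L\times R$.

Let $q$ be a point that is not an endpoint. The cut is *straight at $q$* if every member of $L\cup S$ starts before $q$ and every member of $S\cup R$ ends after $q$.

**Lemma 3.** For every $j\ge0$, some cut of minimum weight among those with $|S|\le j$ is straight. Such a cut can be found in polynomial time.

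*Proof.* Take a minimum-weight cut with $|S|\le j$, and put
$$\alpha=\min_{v\in R}r(v),\qquad \beta=\max_{v\in L}l(v),$$
where $\min\emptyset=\infty$ and $\max\emptyset=-\infty$. Call the cut *ordered* if $\beta<\alpha$.

*Step 1: obtaining an ordered cut.* Suppose $\alpha<\beta$. Let $\lambda(x)$ and $\rho(x)$ count the members of $L$ and of $R$ that contain $x$. Choose a non-endpoint $q\in(\alpha,\beta)$ minimizing $\min\{\lambda(q),\rho(q)\}$. By symmetry assume $\lambda(q)\le\rho(q)$. Then $\lambda(q)\le\rho(x)$ for every non-endpoint $x\in(\alpha,\beta)$.

Move every $v\in L$ with $l(v)>q$ to $R$. To compare weights, charge each intersecting $L$–$R$ pair to the member that starts later.

- The charge of an interval starting before $q$ is unchanged.
- The charge of an old member of $R$ does not increase.
- A moved interval $v$ had charge $\rho(x)\ge\lambda(q)$, where $x$ is just left of $l(v)$. Its new charge is at most $\lambda(q)$, because every remaining member of $L$ that contains $l(v)$ also contains $q$.

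So the weight does not increase, while $\alpha$ is unchanged and $\beta$ decreases. In the symmetric case $\beta$ is unchanged and $\alpha$ increases. After finitely many steps the cut is ordered.

*Step 2: obtaining a straight cut.* Among the ordered minimum-weight cuts with $|S|\le j$, first minimize $|S|$ and then minimize
$$\Phi=\sum_{v\in L}r(v)-\sum_{v\in R}l(v).$$
Fix a non-endpoint $q\in(\beta,\alpha)$. If every member of $S$ contains $q$, we are done. Otherwise, by symmetry, some member of $S$ ends before $q$. Let $u$ be the member of $S$ that ends first.

Suppose some $z\in L$ has $r(z)>r(u)$. Every member of $R$ that meets $u$ contains $[r(u),q]$, and therefore meets $z$. Exchanging $u$ and $z$ gives an ordered cut with no greater weight and smaller $\Phi$, a contradiction. Hence every member of $L$ ends before $r(u)$.

A member of $S$ starting after $r(u)$ could now be moved to $R$. This would keep the cut ordered and its weight unchanged, contradicting the minimality of $|S|$. So the cut is straight at a point just left of $r(u)$.

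*Computation.* Try a point $q$ in each gap determined by the endpoints. Intervals entirely left of $q$ must go to $L$, and those entirely right of $q$ must go to $R$. The intervals containing $q$ pairwise intersect. If $L_q$ and $R_q$ denote those placed in $L$ and in $R$, the weight is
$$|L_q||R_q|+\sum_{v\in L_q}f(v)+\sum_{v\in R_q}g(v).$$
Here $f(v)$ and $g(v)$ count the neighbors of $v$ entirely right and entirely left of $q$, respectively. Process the intervals containing $q$ one at a time, respecting the restrictions on rays and recording how many have gone to each part. This dynamic program minimizes the two sums for every choice of part sizes. ∎

## 4. Interval Editing

We will compute a list of $O(k^4)$ edits such that, if a solution exists, some solution makes a listed edit.

### 4.1 The neighborhood of a smallest obstruction

Suppose $G$ is not an interval graph, and let $W$ be an obstruction in $G$ with the fewest vertices. It can be found in polynomial time. First check all sets of at most seven vertices. For larger holes, nets and tents, guess $s,b_0,b_1,b_d,b_{d+1}$, together with $c_1,c_2$ where present. Then find a shortest $b_1$–$b_d$ path whose inner vertices have the required adjacencies to the other guessed vertices.

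In Sections 4.1–4.3 we assume $|W|\ge20$. Thus $W$ is a hole, net or tent, labeled as in Section 2.

Let $P=\{b_2,\dots,b_{d-1}\}$, and let $C$ be the set of vertices adjacent to all of $P$. For $x\notin C$, define the *span*
$$\operatorname{sp}(x)=\{i\in[2,d-1]: b_i\in N[x]\}.$$

**Lemma 4.**

1. Every span consists of at most three consecutive integers.
2. Let $x\notin C$ have a span meeting $[6,d-5]$. Then $x$ is complete to $C$, and every neighbor $y\notin C$ of $x$ satisfies $\operatorname{sp}(x)\cap\operatorname{sp}(y)\ne\emptyset$.

*Proof.* (1) This is clear for $x\in W$. Let $x\notin W\cup C$ have a neighbor in $P$. Its neighbors on $b_0\dots b_{d+1}$ are consecutive, since otherwise $x$ and a proper subpath would form a hole on at most $d+2$ vertices. Let these neighbors be $b_i,\dots,b_j$, and suppose $|\operatorname{sp}(x)|\ge4$. As $x\notin C$, we may assume by symmetry that $j\le d-2$.

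If $W$ is a hole, follow it from $b_j$ through $b_{j+1}$ to the next neighbor of $x$. This path and $x$ form a hole that omits $b_{i+1}$ and $b_{i+2}$. It is smaller than $W$.

Otherwise $x$ is adjacent to $c_1$ and $c_2$, because $G$ has no induced four-cycle. There are three cases.

- If $xs\notin E(G)$, replace $b_{i+1},\dots,b_{j-1}$ by $x$ in $W$. The resulting smaller graph still has the asteroidal triple $s,b_0,b_{d+1}$.
- If $xs\in E(G)$ and $i\ge1$, then $s,x,b_{i-1},\dots,b_{j+1}$ induce a net on at most $j+4$ vertices.
- If $xs\in E(G)$ and $i=0$, then $s,x,c_2,b_0,\dots,b_{j+1}$ induce a tent on $j+5$ vertices.

Since $j+5\le d+3<|W|$, each case contradicts the choice of $W$.

(2) This is immediate for $x\in P$. Assume $x\notin P$, and write $\operatorname{sp}(x)=[i,j]\subseteq[4,d-3]$. Suppose $x$ is not adjacent to some $c\in C$.

- If $j=i+2$, then $xb_icb_j$ is a hole.
- If $j=i+1$, then $x,c,b_{i-1},\dots,b_{i+2}$ induce a tent.
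- If $j=i$, then $x,b_{i-2},b_{i+2}$ is an asteroidal triple in the graph induced by $x,c,b_{i-2},\dots,b_{i+2}$.

Each case gives a smaller obstruction, so $x$ is complete to $C$.

Now let $y\notin C$ be a neighbor of $x$. If $\operatorname{sp}(y)=\emptyset$, then $y,b_{i-2},b_{j+2}$ is an asteroidal triple in the graph induced by $x,y,b_{i-2},\dots,b_{j+2}$, which has at most nine vertices. If $\operatorname{sp}(y)$ is nonempty and disjoint from $\operatorname{sp}(x)$, then $x$, $y$ and the shortest subpath of $P$ joining their spans form a hole on at most $d$ vertices. Both are impossible. ∎

### 4.2 Passages and their candidate edits

Put
$$Z[\alpha,\beta]=\{x\notin C:\emptyset\ne\operatorname{sp}(x)\subseteq[\alpha,\beta]\}.$$
A *passage* is a pair $(a,a')$ with $a\ge8$ and $a+8\le a'\le d-7$ such that $Z[a-2,a'+2]$ induces an interval graph. For a passage, define:

- $T=Z[a+1,a'-1]$;
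- $A=N[b_a]\setminus C$ and $A'=N[b_{a'}]\setminus C$;
- $K=A\cap N(T)$ and $K'=A'\cap N(T)$;
- $U=K\cup T\cup K'$.

Lemma 4 gives the following facts. The set $A\cup T\cup A'$ is complete to $C$ and anticomplete to $s$. The sets $A$ and $A'$ are disjoint and anticomplete. Finally,
$$N_G(T)\subseteq K\cup K'\cup C. \tag{1}$$
Note also that $b_{a+1}\dots b_{a'-1}$ is a $K$–$K'$ path in $G[U]$.

Take a model of $G[Z[a-2,a'+2]]$ with $b_a$ to the left of $b_{a'}$. Apply (O1) to the edge $b_{a-1}b_a$ and the connected set $T\cup\{b_{a+1},\dots,b_{a'}\}$. It shows that $T$ lies to the right of $b_a$. Symmetrically, $T$ lies to the left of $b_{a'}$.

Hence every interval of $K$ contains $r(b_a)$, and every interval of $K'$ contains $l(b_{a'})$. Restrict the model to $U$, extend the intervals of $K$ to left rays, and extend those of $K'$ to right rays. The resulting family $\mathcal J$ still represents $G[U]$.

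For each $j\in[0,k]$, use Lemma 3 to compute a straight cut $(L_j,S_j,R_j)$ of $\mathcal J$ that has minimum weight subject to $|S_j|\le j$. The *candidate edits* of the passage are as follows.

- If $S_j\neq\emptyset$, choose one vertex $v_j\in S_j$. Both "delete $v_j$" and "add $sv_j$" are candidates.
- If $S_j=\emptyset$, the $K$–$K'$ path contains an $L_j$–$R_j$ edge. Choose one such edge. Its deletion is a candidate.

A passage thus has at most $2(k+1)$ candidate edits.

### 4.3 The exchange lemma

An index $a$ is *clean* for a solution if no touched vertex outside $C$ has a span meeting $[a-2,a+2]$. By Lemma 4(1), each touched vertex spoils at most seven indices. So at most $14k$ indices are not clean.

**Lemma 5.** Let $H$ be a solution with $s\in V(H)$, and let $(a,a')$ be a passage whose two indices are clean. Suppose $b_a$ and $b_{a'}$ lie in different components of $H-N_H[s]$. Then some solution makes a candidate edit of this passage.

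*Proof.* Fix a model $\mathcal I$ of $H$, and put $C_H=C\cap V(H)$. We will remove $T$ from $\mathcal I$ and reinsert it using $\mathcal J$.

*Preparing the two ends.* Let $p$ be the endpoint of $b_a$ that faces $b_{a+2}$ in $\mathcal I$. Call the side of $p$ containing $b_{a+2}$ its *inner side*. Define $p'$ and its inner side in the same way, using $b_{a'}$ and $b_{a'-2}$.

Consider $v\in A$ and a neighbor $y\notin A\cup C$ of $v$. Since $v$ is untouched, each of its neighbors in $H$ is a neighbor in $G$. By Lemma 4, the span of $y$ meets $[a-2,a+2]$ and omits $a$. In particular, $y$ is untouched. There are two possibilities.

- The span meets $\{a+1,a+2\}$. Then $y\in T$. By (O1), applied to the edge $b_{a-1}b_a$ and the set $\{y,b_{a+1},b_{a+2}\}$, the interval of $y$ lies on the inner side of $p$.
- The span meets $\{a-2,a-1\}$. Then $y\notin T$. By the symmetric use of (O1), $y$ lies on the same side of $b_a$ as $b_{a-2}$. By (O2), this is not the inner side.

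Every vertex of $C_H$ meets both $b_a$ and $b_{a+2}$. We therefore have the following facts, and their analogues at $p'$.

**(i)** Every interval of $K\cup C_H$ contains $p$. Every interval containing $p$ belongs to $A\cup C_H$.

**(ii)** A neighbor of a vertex of $A$ lies entirely on the inner side of $p$ if and only if it belongs to $T$.

Remove $T$ from $\mathcal I$. Cut off the parts of the $A$-intervals on the inner side of $p$, and the parts of the $A'$-intervals on the inner side of $p'$. By (ii), no remaining intersection is lost. The result $\mathcal I^-$ is thus a model of $H-T$. Immediately on the inner side of each of $p$ and $p'$, it has a short open segment covered by exactly the intervals of $C_H$.

Let $D=T\setminus V(H)$, and let $e$ be the number of edges of $G[U]$ that $H$ deletes. All these edges lie inside $T$, because $K\cup K'$ is untouched.

*Case 1: $H[U\setminus D]$ has no $K$–$K'$ path.* Let $L$ be the union of its components that meet $K$, and let $R$ be the union of the others. Then $(L,D,R)$ is a cut of $\mathcal J$ of weight at most $e$. So for $j=|D|$, the cut $(L_j,S_j,R_j)$ has weight at most $e$.

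Place a scaled copy of the $\mathcal J$-intervals of $L_j$ in the short segment at $p$. Orient it so that its rays point toward $p$, and join each ray at $p$ to the interval of the same vertex in $\mathcal I^-$. Do the same with $R_j$ at $p'$. Delete the vertices of $S_j$.

The resulting interval graph $H'$ agrees with $H$ on all remaining pairs outside $T$. By (1), it agrees with $G$ on all remaining pairs meeting $T$, except that the $L_j$–$R_j$ edges are deleted. Hence $H'$ makes no more edits of any type than $H$.

*Case 2: $H[U\setminus D]$ has a $K$–$K'$ path.* Take a shortest one, with ends $v\in K$ and $v'\in K'$. It has at least one inner vertex, and all its inner vertices lie in $T$. Reflect $\mathcal I$ if necessary so that $p<p'$.

By (i), the union of the intervals of the inner vertices avoids $p$ and $p'$. This union is connected. It meets $v$, which contains $p$ but not $p'$, and it meets $v'$, which contains $p'$ but not $p$. It therefore lies in $(p,p')$. By (ii), the inner sides of $p$ and $p'$ face each other.

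Let $Y$ be the set of vertices of $H-T$ whose intervals lie in $(p,p')$. In $\mathcal I^-$, only $Y$ and $C_H$ meet $(p,p')$, and every interval of $C_H$ covers it. By (ii), $Y$ is anticomplete to $K\cup K'$ in $H$, and hence in $G$. By (1), every edge of $H$ between $Y$ and $T$ is an added edge.

We claim that $s\in Y$. Extend our path by $b_a$ and $b_{a'}$. By hypothesis it contains an $H$-neighbor of $s$. The vertices $b_a,v,v',b_{a'}$ are untouched and not adjacent to $s$, so this neighbor lies in $(p,p')$. By (i), $s$ contains neither $p$ nor $p'$. The claim follows.

Choose $y\in Y$ with the fewest $H$-neighbors in $T$, say $h$. Then $H$ adds at least $h|Y|$ edges between $Y$ and $T$. In particular, $j:=|D|+h\le k$.

Choose a point $\xi$ in the interval of $y$. Let $L$ and $R$ be the vertices of $U\setminus D$ that lie entirely left and entirely right of $\xi$ in $\mathcal I$. Let $S=U\setminus(L\cup R)$. Then $K\subseteq L$, $K'\subseteq R$ and $|S|\le j$. Moreover, $H$ deletes every $L$–$R$ edge of $G$. So $(L_j,S_j,R_j)$ has weight at most $e$.

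Let this cut be straight at $q$, and choose $\varepsilon>0$ so that $[q-\varepsilon,q+\varepsilon]$ contains no endpoint of $\mathcal J$. Build a new model as follows.

1. In $\mathcal J$, intersect the intervals of $L_j$ with $(-\infty,q-\varepsilon]$ and those of $R_j$ with $[q+\varepsilon,\infty)$. By straightness, this removes exactly the $L_j$–$R_j$ edges.
2. Put a model of $H[Y]$ inside $(q-\varepsilon,q+\varepsilon)$. The neighbors in $U$ of each vertex of $Y$ are now exactly $S_j$.
3. Scale this model into $(p,p')$, replacing the old intervals of $Y$ in $\mathcal I^-$. Join the rays to their intervals at $p$ and $p'$.
4. Delete $\min\{|D|,|S_j|\}$ vertices of $S_j$. At most $h$ vertices of $S_j$ remain.

Call the resulting interval graph $H'$. All edits of $H$ involving $T$ have been undone. In their place, $H'$ makes at most $|D|$ vertex deletions, at most $e$ edge deletions, and at most $h|Y|$ edge additions. So $H'$ is a solution.

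In both cases $H'$ makes a candidate edit. If $S_j=\emptyset$, it deletes every $L_j$–$R_j$ edge. Otherwise it deletes $v_j$ or adds $sv_j$. ∎

### 4.4 The algorithm

An edit is *inside* a vertex set if the vertex or pair it concerns is contained in that set.

**Lemma 6.** Suppose $G$ is not an interval graph. In polynomial time we can either correctly reject the instance, or list $O(k^4)$ edits such that, if a solution exists, some solution makes a listed edit.

*Proof.* Find a smallest obstruction $W$. If $|W|<20$, list all edits inside $W$. Otherwise use the notation above.

Call an integer range $[\alpha,\beta]\subseteq[6,d-5]$ *bad* if $Z[\alpha,\beta]$ does not induce an interval graph. Disjoint ranges give disjoint vertex sets, so we may reject if there are $k+1$ disjoint bad ranges. Otherwise the usual greedy algorithm finds at most $k$ indices that meet all bad ranges. Removing these indices splits $[6,d-5]$ into at most $k+1$ ranges, none of them bad.

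Call one of these ranges $[\alpha,\beta]$ *long* if $\beta-\alpha\ge28k+12$. For a long range, every pair with
$$a\in[\alpha+2,\ \alpha+2+14k],\qquad a'\in[\beta-2-14k,\ \beta-2]$$
is a passage. List the candidate edits of all these passages. There are $O(k^4)$ of them.

Obtain $W_0$ from $W$ by removing, for each long range, the vertices $b_i$ with $\alpha+2+14k<i<\beta-2-14k$. Then $|W_0|=O(k^2)$. Also list the $O(k^4)$ edits inside $W_0$.

Let $H$ be a solution that makes no edit inside $W_0$. In each long range, choose one of the above passages with both indices clean. If Lemma 5 applies to a chosen passage, we are done.

Otherwise, $b_a$ and $b_{a'}$ are connected in $H-N_H[s]$ for every chosen passage. The rest of the path $b_1\dots b_d$ lies in $W_0$. Hence $b_1$ and $b_d$ are connected in $H-N_H[s]$.

If $W$ is a hole, then $b_0$ and $b_{d+1}$ are nonadjacent neighbors of $s$, joined by a path whose inner vertices avoid $N_H[s]$. This gives a hole in $H$.

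If $W$ is a net or tent, then $s,b_0,b_{d+1}$ is an asteroidal triple in $H$. The other two paths are $sc_1b_1b_0$ and $sc_2b_db_{d+1}$, both inside $W_0$. Either outcome contradicts (F1). ∎

*Proof of Theorem 1.* Accept if $G$ is an interval graph, and otherwise reject if $k=0$. In the remaining case apply Lemma 6. Branch on each listed edit whose budget is positive: perform the edit and decrease that budget by one.

By Lemma 6, a yes-instance has a yes-branch. Conversely, a solution in any branch is a solution for $G$ with the original budgets. The search tree has depth at most $k$ and degree $O(k^4)$, and each node takes polynomial time. ∎

## 5. A kernel for Unit Interval Editing

In this section, solutions are unit interval graphs. A rule is *safe* if it preserves the answer. Deleting a vertex of $G$ never turns a yes-instance into a no-instance. So for rules that only delete vertices, it suffices to prove the converse.

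### 5.1 Three preliminary rules

These rules follow standard packing and marking ideas; compare [9, 10].

**Rule 1.** Delete any component of $G$ that is a unit interval graph.

This is safe because the class is closed under disjoint union.

**Rule 2.** For each vertex $x$, greedily find a maximal family of induced claws, four-cycles and five-cycles that contain $x$ and are otherwise disjoint. If the family has more than $k$ members, delete $x$ and decrease $k_1$, rejecting if $k_1$ was already zero.

A solution that keeps $x$ would need a different edit in each member, so the rule is safe. When it does not apply, let $F_x$ be the union of the family, without $x$. Then $|F_x|\le4k$, and
$$\text{every induced claw, four-cycle or five-cycle containing }x\text{ meets }F_x. \tag{2}$$

A yes-instance can be made a unit interval graph by at most $k$ vertex deletions. By (F3), we can therefore reject or compute a set $X$ with $|X|\le6k$ such that $G-X$ is a unit interval graph.

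**Rule 3.** Let $Q$ be a maximal clique of $G-X$, and let $v\in Q$. Delete $v$ if, for all $x,y\in V(G)$, at least $2k+1$ vertices $w\in Q\setminus\{v\}$ satisfy
$$N[w]\cap\{x,y\}=N[v]\cap\{x,y\}.$$

*Safeness.* Let $H$ be a solution for $G-v$, with an umbrella ordering. The set $Q'$ of untouched vertices of $Q\setminus\{v\}$ is a clique in $H$. Every closed neighborhood of $H$ meets $Q'$ in a prefix or a suffix. So for each $x\in V(H)$, the vertices of $Q'$ that agree with $v$ on $x$ form a prefix or a suffix of $Q'$.

By the condition of the rule, any two of these sets intersect. Hence they all contain a common vertex $w$, and $N_H[w]=N_G(v)\cap V(H)$. Adding $v$ with the same interval as $w$ gives a solution for $G$. ∎

### 5.2 Reducing large cliques

For an edge $uw$ of $G$, put
$$A=N[u]\setminus N[w],\qquad M=N[u]\cap N[w],\qquad B=N[w]\setminus N[u],$$
and let $O$ be the set of remaining vertices. Call $(u,w)$ a *guard pair* if $A$ and $B$ are anticomplete cliques, and $A$, $M$ and $B$ have orderings such that:

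- every vertex of $O$ is adjacent to exactly a prefix of $A$ and a suffix of $B$;
- every vertex of $M$ is adjacent to exactly a suffix of $A$ and a prefix of $B$;
- along $M$, these suffixes weakly shrink and these prefixes weakly grow.

This can be tested in polynomial time. For each of the three sets, it amounts to checking that a preorder defined by neighborhood inclusions is total.

A guard pair *guards* a vertex $v\notin\{u,w\}$ if $M\subseteq N[v]\subseteq A\cup M\cup B$. This implies $v\in M$.

**Rule 4.** Delete any vertex guarded by $2k+1$ disjoint guard pairs.

The condition can be checked by computing a maximum matching.

*Safeness.* Let $v$ be such a vertex and $H$ a solution for $G-v$. Choose an untouched pair $(u,w)$ guarding $v$, and restrict $A,M,B,O$ to $V(H)$. An umbrella ordering of $H$ with $u<w$ has the form
$$O_1,\ A,\ M,\ B,\ O_2,\qquad\text{where }O=O_1\cup O_2.$$
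In $H$, the sets $A$ and $B$ are anticomplete cliques. The first two conditions for a guard pair hold in $H$ with respect to this ordering.

Permute the names of the vertices of $A$ so that they appear in the order prescribed by the guard pair in $G$. For each $z\notin A$, the sets $N_G(z)\cap A$ and $N_H(z)\cap A$ are now nested, and their sizes have not changed. So neither the number of edge deletions nor the number of additions has increased. Do the same for $B$.

Let $M_0$ be the segment of the ordering from $u$ to $w$, inclusive. Each of its vertices is adjacent in $H$ to all other vertices of $M$, and to none of $O$. The vertices of $M$ before $M_0$ are complete to $A$ and anticomplete to $B$. For those after $M_0$, the reverse holds.

Insert $v$ into $M_0$, adjacent to all of $M$. Sort $M_0\cup\{v\}$ by the order prescribed by the guard pair, and give each of its vertices its $G$-neighborhood in $A\cup B$. All closed neighborhoods are still consecutive, and no new edit has been made. This is a solution for $G$. ∎

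### 5.3 Shortening long strips

A *strip of length $t$* is a sequence $Z_0,\dots,Z_t$ of disjoint nonempty cliques, called *layers*, such that:

- two distinct layers are joined by an edge exactly when they are consecutive;
- $Z_1,\dots,Z_{t-1}$ have no neighbors outside the strip;
- each layer can be ordered so that neighborhoods in the previous layer weakly shrink and neighborhoods in the next layer weakly grow.

Concatenating these orders gives an umbrella ordering of the strip.

For $b\ge a+3$, an *$(a,b)$-cut* is a partition $(L,S,R)$ of $Z_a\cup\dots\cup Z_b$ with $Z_a\cap R=Z_b\cap L=\emptyset$. Let $\mu_j(a,b)$ be the minimum number of $L$–$R$ edges over such cuts with $|S|\le j$.

Take a proper model of these layers, and extend $Z_a$ to left rays and $Z_b$ to right rays. This does not change the graph, so Lemma 3 computes $\mu_j(a,b)$. Moreover,
$$\mu_j(a,b)=\min_{a\le i\le b-3}\mu_j(i,i+3). \tag{3}$$

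For "$\le$", extend an $(i,i+3)$-cut by putting earlier layers in $L$ and later layers in $R$.

For "$\ge$", take a straight minimum cut. No interval of $R$ lies entirely left of an interval of $L$. So if $Z_p$ is the first layer meeting $R$, then $L$ avoids every layer with index at least $p+2$. Restricting the cut gives an $(i,i+3)$-cut for $i=\min\{p-1,b-3\}$. If $R=\emptyset$, use $i=b-3$.

Set $t=17k+18$ and $I=[6k+3,\ t-6k-6]$, so that $|I|=5(k+2)$. The next rule is a mixed-cut analogue of a contraction rule in [10].

**Rule 5.** For each vertex $y$, consider each component of the graph induced by the vertices at distances $2,\dots,t+2$ from $y$. If its distance layers form a strip of length $t$, do the following.

1. For each $j\in[0,k]$, choose $i_j\in I$ minimizing $\mu_j(i_j,i_j+3)$.
2. Choose $h$ such that $[h-3,h+1]\subseteq I$ contains none of these $k+1$ indices.
3. Add edges to make $Z_h\cup Z_{h+1}$ a clique that is complete to $Z_{h-1}\cup Z_{h+2}$.

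The budgets are unchanged.

*Safeness.* Let $G'$ be the new graph. The same vertices form a strip in $G'$, with two layers merged. We keep the old layer indices.

Let $a\le6k+3$ and $b\ge t-6k-3$. Adding edges cannot decrease $\mu_j(a,b)$. For $j\le k$, the minimum in (3) is attained at some $i\notin[h-3,h+1]$. The corresponding extended cut contains no new edge between $L$ and $R$. So $G$ and $G'$ have the same value $\mu_j(a,b)$ for every $j\le k$.

Now let $\{G_1,G_2\}=\{G,G'\}$, and let $H$ be a solution for $G_1$. We construct a solution for $G_2$.

Among any $2k+1$ disjoint triples of layers, one is untouched. So we can choose $a\in[3,6k+3]$ and $b\in[t-6k-3,t-3]$ such that
$$Z_{a-2},Z_{a-1},Z_a\qquad\text{and}\qquad Z_b,Z_{b+1},Z_{b+2}$$
are untouched. Put
$$T=\bigcup_{a<i<b}Z_i,\qquad U=Z_a\cup T\cup Z_b,\qquad U^+=\bigcup_{i=a-2}^{b+2}Z_i.$$
The graphs $G_1$ and $G_2$ differ only inside $T$. Let $H^\circ$ be the graph on $V(H)\cup T$ that agrees with $H$ on pairs outside $T$ and with $G_2$ on pairs meeting $T$.

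- *Connected case.* If $H[U\cap V(H)]$ has a $Z_a$–$Z_b$ path, put $H'=H^\circ$.
- *Separated case.* Otherwise, suppose $H$ deletes $j$ vertices and $e$ edges inside $U$. These edits all lie inside $T$, and they show that $\mu_j(a,b)\le e$. Take a minimum $(a,b)$-cut $(L,S,R)$ of $G_2$ with $|S|\le j$. Obtain $H'$ from $H^\circ$ by deleting $S$ and the $L$–$R$ edges.

In both cases $H'$ respects the budgets relative to $G_2$. We check by (F2) that it is a unit interval graph.

The graph $H'-T$ is an induced subgraph of $H$. The part of $H'$ on $U^+$ is an induced subgraph of the strip, or a disjoint union of two such subgraphs. So a forbidden induced subgraph $W$ of $H'$ must meet $T$ and contain a vertex outside $U^+$. Such vertices are at distance at least four. Claws and six-vertex nets and tents have diameter at most three, so $W$ is a hole. It contains a vertex $z\in Z_{a-2}\cup Z_{b+2}$.

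In the separated case, the clique $Z_a\setminus S$ separates $T\cap L$ from $z$, and the clique $Z_b\setminus S$ separates $T\cap R$ from $z$. This is impossible, because a hole has no clique cutset.

In the connected case, each maximal subpath of $W$ inside $T$ runs between vertices of $Z_a\cup Z_b$. Replace it by a path in $H[U\cap V(H)]$. The untouched vertex $z$ has no neighbor in $U$. Its two nonadjacent neighbors on $W$ are therefore joined in $H$ by a walk whose inner vertices avoid $N_H[z]$. This gives a hole in $H$, a contradiction. ∎

Apply the five rules exhaustively, recomputing $X$ and the sets $F_x$ after each change. Every application deletes a vertex or adds an edge, and no rule adds a vertex. The process therefore takes polynomial time.

### 5.4 The size bound

**Lemma 7.** A yes-instance to which no rule applies has $O((k_1+1)k^3)$ vertices.

*Proof.* Fix a solution $H$ and an umbrella ordering of it. Let $D$ be the set of deleted vertices and $S$ the set of other touched vertices. A *block* is a maximal set of vertices with the same closed neighborhood in $H$. Each block is consecutive in the ordering.

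Suppose $m$ blocks have been *marked*. Split the ordering immediately before and after each marked block, and immediately before and after its closed neighborhood. Call the resulting pieces, other than the marked blocks, *runs*. There are at most $4m+1$ runs. If $u$ and $w$ lie in one run, then $N_H[u]$ and $N_H[w]$ differ only on unmarked blocks.

For $x\in D$, an *$x$-switch* is a pair of consecutive blocks whose union contains both a $G$-neighbor and a $G$-non-neighbor of $x$.

**Step 1: each $x\in D$ has $O(k)$ switches.**

For this step only, mark the at most $6k$ blocks that meet $S\cup F_x$. It suffices to show that no run contains 25 switches.

Otherwise the run contains 13 disjoint switches. From them choose $v_1<\dots<v_{13}$ in distinct blocks, such that $x$ is adjacent to exactly those of odd index. By (2), the vertices $v_1,v_7,v_{13}$ are not independent. So $v_1v_7$ or $v_7v_{13}$ is an edge. We may assume the former, so that $v_1,\dots,v_7$ is a clique.

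At each of the six steps from $v_1$ to $v_7$, the first or the last vertex of the closed neighborhood changes. By symmetry, assume that the last vertex, written $\operatorname{last}(\cdot)$, changes at least three times. Then for some even $i$,
$$\operatorname{last}(v_1)<\operatorname{last}(v_i)<\operatorname{last}(v_7).$$
Put $y=\operatorname{last}(v_i)$ and $y'=\operatorname{last}(v_7)$. Both distinguish vertices of the run, so both lie outside $S\cup F_x$. They are adjacent, since $v_7<y<y'$.

By (2), $x$ is not adjacent to $y$, as otherwise $xv_1v_iy$ is an induced four-cycle. Also by (2), $x$ is adjacent to $y'$, as otherwise $v_7$ is the center of a claw with leaves $v_i,x,y'$. But now $xv_1v_iyy'$ is an induced five-cycle, contradicting (2).

For the rest of the proof, mark:

- the first block;
- every block meeting $S\cup\bigcup_{x\in D}F_x$;
- every block belonging to an $x$-switch for some $x\in D$.

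There are $O((k_1+1)k)$ marked blocks and runs. Each $x\in D$ is complete or anticomplete to any union of consecutive unmarked blocks.

**Step 2: the marked blocks contain $O((k_1+1)k^3)$ vertices.**

For a block $\Gamma$, let $D_\Gamma$ be the set of vertices of $D$ that are neither complete nor anticomplete to it. Step 1 gives $\sum_\Gamma|D_\Gamma|=O(k_1k)$.

The set $\Gamma'=\Gamma\setminus(S\cup X)$ is a clique of $G-X$. The closed $G$-neighborhoods of its vertices differ only on $D_\Gamma$. For each subset of $D_\Gamma$ of size at most two, and each adjacency pattern on that subset, reserve $2k+1$ vertices of $\Gamma'$ with that pattern, or all of them if there are fewer.

Rule 3 would delete any unreserved vertex of $\Gamma'$. So $|\Gamma'|=O(k(1+|D_\Gamma|^2))$. Summing over marked blocks, and using $|D_\Gamma|\le k$ and $|S\cup X|\le 8k$, proves Step 2.

**Step 3: adjacent vertices of a run are fewer than $\omega:=12k+4$ positions apart.**

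Let $u<v<w$ lie in one run, with $uw$ an edge. Suppose that they lie either in a single block or in three distinct blocks. We show that $(u,w)$ guards $v$ in $G$.

Use the notation $A,M,B$ of Section 5.2. The three vertices are untouched and have the same neighbors in $D$. The umbrella ordering therefore gives $M\subseteq N[v]\subseteq A\cup M\cup B$. If they lie in one block, then $A=B=\emptyset$ and we are done.

Otherwise, each of $A$ and $B$ is a possibly empty union of consecutive unmarked blocks. In particular, their vertices are untouched, and they are anticomplete cliques. Order them as in $H$. The prefix and suffix conditions hold for vertices of $H$. They also hold for vertices of $D$, each of which is complete or anticomplete to $A$, and likewise to $B$.

It remains to order $M$. This is possible unless there is a *conflict*, meaning vertices $z,z'\in M$, $a\in A$ and $b\in B$ such that $z$ is adjacent to both $a$ and $b$, while $z'$ is adjacent to neither. We exclude conflicts in three cases.

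- Both $z$ and $z'$ lie in $V(H)$. This contradicts the umbrella ordering.
- Exactly one of them, call it $x$, lies in $D$. The other is adjacent to both or neither of $a,b$, so it lies strictly between $u$ and $w$. It belongs to the run and is therefore adjacent to $x$. Then $\{z,z',a,b\}$ is a claw containing $x$ and avoiding $F_x$, contrary to (2).
- Both lie in $D$. Then $z$ is complete to $A\cup B$ and $z'$ is anticomplete to it. By the previous case, $v$ is in conflict with neither. So $v$ is complete to one of $A,B$ and anticomplete to the other. This puts $v$ in the block of $u$ or of $w$, a contradiction.

Thus $(u,w)$ guards $v$. Since Rule 4 does not apply, every block in a run has at most $4k+2$ vertices.

Now suppose that $12k+5$ consecutive vertices of a run form a clique, and let $v$ be the middle one. The first $2k+1$ and the last $2k+1$ of them lie outside the block of $v$. Pairing them gives $2k+1$ disjoint pairs guarding $v$, so Rule 4 applies. This proves Step 3.

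**Step 4: every run has $O(k^2)$ vertices.**

Suppose a run $P$ has at least $4(t+4)\omega$ vertices. By Step 3, it contains three independent vertices. By (2), no vertex of $D$ is complete to $P$, so $D$ is anticomplete to $P$. Each vertex of $P$ therefore has the same neighborhood in $G$ and in $H$.

A component of $H[P]$ other than the first or last would be a component of $G$, and Rule 1 would delete it. So $H[P]$ has a component $P'$ with at least $2(t+4)\omega$ vertices. Let $y$ be a middle vertex of $P'$.

By Step 3 and the umbrella property, every vertex within distance $t+2$ of $y$ in $G$ lies in $P'$. The vertices to the right of $y$ at distance $i\ge1$ form the segment
$$\bigl(\operatorname{last}^{\,i-1}(y),\ \operatorname{last}^{\,i}(y)\bigr].$$
For $i\le t+2$, this segment is a nonempty clique. The segments for $i=2,\dots,t+2$ form a strip of length $t$, and they have no neighbors to the left of $y$. Rule 5 would find this strip, a contradiction.

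Steps 2 and 4, the bound on the number of runs, and $|D|\le k$ prove the lemma. ∎

*Proof of Theorem 2.* Apply the rules exhaustively. If the remaining graph exceeds the bound of Lemma 7, return a fixed no-instance. Otherwise return the reduced instance.

When $k_1=0$, the rules never change the budgets, and they depend on them only through $k$. They therefore preserve the answer for all splits $k=k_2+k_3$ simultaneously. The size bound holds as soon as one split is a yes-instance. This gives the kernels for edge deletion and for edge editing with a single budget. ∎

## 6. Remaining questions

We have not tried to make the algorithm of Theorem 1 linear in the size of the graph, and we do not know whether its parameter dependence can be reduced to $2^{O(k)}$. Polynomial kernels for edge deletion and edge editing to general interval graphs, asked for in [15], remain open.
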